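\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\DeclareMathOperator{\var}{var}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title[Pointwise ergodic theorems for the edge-averaging process]{Pointwise ergodic theorems for the edge-averaging process and for random products of conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

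\begin{abstract}
In the edge-averaging process, neighbors in a graph meet at random times and adopt the average of their two opinions. On infinite graphs, almost sure convergence was known for i.i.d.\ initial opinions with more than four moments. We prove that on homogeneous networks independence is not needed. On every Cayley graph, and more generally on every unimodular random graph on which the process is defined, stationary initial opinions in $L^p$ with $p>1$ converge almost surely. On $\ZZ^d$, a first moment suffices. This answers a question of Elboim, Peres and Peretz, and proves the conjecture of Gantert and Vilkas on $\ZZ^d$.

The main ingredient is a general maximal theorem. For any i.i.d.\ conditional expectation operators $\Pi_1,\Pi_2,\ldots$ and any $f\in L^p$ with $p>1$, the sequence $\Pi_n\cdots\Pi_1f$ converges almost everywhere, and its supremum has $L^p$ norm at most $C_p\|f\|_p$. The constant depends only on $p$.
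\end{abstract}

\maketitle

\section{Introduction}

Suppose that the nodes of a network hold numbers, such as measurements or opinions, and that pairs of neighbors meet at random times and split the difference. This is the \emph{edge-averaging process}, a basic model of gossip algorithms and of social learning \cite{AL,BGPS}. One would like each node to learn the mean of the population and then stay close to it. On a finite connected graph this always happens. On an infinite graph, the opinion of a node is a random weighted average of the initial opinions, with weights that never stop changing, and estimates at a fixed time do not exclude an infinite sequence of exceptional times.

Gantert and Vilkas \cite{GV} conjectured that on infinite graphs of bounded degree, i.i.d.\ integrable opinions converge almost surely to their mean. Elboim, Peres and Peretz \cite{EPP} proved this for i.i.d.\ opinions in $L^p$ with $p>4$. Their argument uses independence to obtain a summable bound on the probability of a deviation. They asked \cite[Section 7]{EPP} whether almost sure convergence holds on $\ZZ^d$ for opinions that are bounded, stationary and ergodic. In that setting no rate of convergence is available, so a different method is required.

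We answer this question, without boundedness and in every homogeneous geometry. The reason for convergence turns out to be very general: averaging along an edge is a conditional expectation, and conditional expectations applied in an i.i.d.\ order always obey a maximal inequality.

\subsection{The model}
Let $G=(V,E)$ be a connected, locally finite graph, with independent unit-rate Poisson clocks on its edges. At each ring of an edge $uv$, the opinions $f_t(u)$ and $f_t(v)$ are both set to $(f_{t-}(u)+f_{t-}(v))/2$.

On infinite graphs the process is constructed as follows. Start a particle at $v$ at time $t$ and run it backward in time, letting it cross each incident edge that rings with probability $1/2$. As in \cite[Section 6]{EPP}, we assume that $G$ is \emph{stochastically complete}, meaning that this random walk does not explode. Every graph of bounded degree has this property. Let $m_t(v,u)$ be the conditional probability, given the clocks, that the particle is at $u$ at time $0$, and set
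\begin{equation}\label{eq:duality}
f_t(v)=\sum_{u\in V}m_t(v,u)f_0(u).
\end{equation}
A path has the same conditional probability in both directions of time, so the matrix $m_t$ is almost surely doubly stochastic. The row $m_t(v,\cdot)$ changes only when an edge at $v$ rings. The clocks are always independent of the initial opinions, given the graph.

A random rooted graph $(G,o)$ with marks on its vertices and edges is a \emph{unimodular network} \cite{ALy} if it satisfies the mass-transport principle
\[
\EE\sum_{v\in V}H(G,o,v)=\EE\sum_{v\in V}H(G,v,o)
\]
for every measurable, isomorphism-invariant $H\ge0$. We regard $f_0$ as one of the marks, and write $\cI$ for the $\sigma$-algebra of events that do not depend on the position of the root. The main example is a Cayley graph, with edges marked by the generators and with a stationary (translation-invariant) random profile $f_0$. There $\cI$ is trivial exactly when $f_0$ is ergodic. Other examples are clusters of invariant percolations on Cayley graphs and local limits of finite networks.

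\subsection{Almost sure convergence}
Our first theorem needs no independence, no mixing and no assumption on the growth of the graph.

\begin{thm}\label{thm:unimodular}
Let $(G,o,f_0)$ be a unimodular network whose graph is a.s.\ stochastically complete. Suppose that $f_0(o)\in L^p$ for some $p\in(1,\infty)$, and let $\mu:=\EE[f_0(o)\mid\cI]$. Then almost surely
\[
\lim_{t\to\infty}f_t(v)=\mu\qquad\text{for every }v\in V.
\]
Moreover, $f_t(o)\to\mu$ in $L^p$, and for every $t\ge0$,
\begin{equation}\label{eq:tail}
\Big\|\sup_{s\ge t}|f_s(o)-\mu|\Big\|_p\le C_p\,\|f_t(o)-\mu\|_p ,
\end{equation}
where $C_p$ depends only on $p$.
\end{thm}

By \eqref{eq:tail}, every $L^p$ estimate at a fixed time holds for the entire future as well. For example, for i.i.d.\ opinions on an infinite Cayley graph and $1<p\le2$, it combines with \cite[Theorem 1.3]{EPP} to give $\|\sup_{s\ge t}|f_s(o)-\mu|\|_p=O(t^{(1-p)/(2p)})$.

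On lattices we reach the endpoint $p=1$.

\begin{thm}\label{thm:lattice}
Let $f_0$ be a stationary random field on $\ZZ^d$, $d\ge1$, with $\EE|f_0(0)|<\infty$. Then almost surely $f_t(v)\to\EE[f_0(0)\mid\cI]$ for every $v\in\ZZ^d$.
\end{thm}

Thus the conjecture of Gantert and Vilkas holds on $\ZZ^d$, with ergodicity in place of independence. Both theorems use the homogeneity of the network. They make no claim about a fixed vertex of an arbitrary graph.

\subsection{A maximal inequality}
Let $(X,\rho)$ be a standard probability space. A \emph{random conditional expectation} is a random operator of the form $\EE_\rho[\,\cdot\mid\mathcal G]$, Borel measurable for the strong operator topology of $L^2(\rho)$. For instance, it may be drawn from a finite or countable list. For a sequence $g=(g_n)_{n\ge0}$ we put $g_{-1}:=0$ and define the \emph{$r$-variation}
\begin{equation}\label{eq:var}
\var_r(g):=\sup\Big(\sum_{l=1}^M|g_{b_l}-g_{a_l}|^r\Big)^{1/r},
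\end{equation}
where the supremum is over all $M$ and all $-1\le a_1<b_1\le a_2<\dots\le a_M<b_M$. It dominates $\sup_n|g_n|$, and a sequence of finite $r$-variation converges.

The next theorem is our main result, and Theorem~\ref{thm:unimodular} is deduced from it.

\begin{thm}\label{thm:main}
For every $p\in(1,\infty)$ there is $C_p<\infty$ with the following property. Let $\Pi_1,\Pi_2,\ldots$ be i.i.d.\ random conditional expectations on a standard probability space $(X,\rho)$, let $f\in L^p(\rho)$, and put $f_n:=\Pi_n\cdots\Pi_1f$. Then almost surely $f_n$ converges $\rho$-almost everywhere, and
\begin{equation}\label{eq:max}
\Big\|\sup_{n\ge0}|f_n|\Big\|_{L^p(\PP\times\rho)}\le C_p\|f\|_{L^p(\rho)} .
\end{equation}
If $p<2$, then also
\begin{equation}\label{eq:mainvar}
\big\|\var_8\big((f_n)_{n\ge0}\big)\big\|_{L^p(\PP\times\rho)}\le C_p\|f\|_{L^p(\rho)} .
\end{equation}
\end{thm}

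The theorem is false for $p=1$, for general deterministic sequences of operators, and for the reversed products $\Pi_1\cdots\Pi_nf$; see Section~\ref{sec:sharp}. The constant does not depend on the law of $\Pi_1$. This is what allows us to treat infinite graphs, and it already has content for finite ones. Taking $X=V$ with the uniform measure, and letting $\Pi_n$ average along the $n$th edge to ring, gives the following.

\begin{cor}\label{cor:finite}
On every finite graph, with arbitrary clock rates and arbitrary initial opinions,
\[
\EE\sum_{v\in V}\sup_{t\ge0}|f_t(v)|^p\le C_p^p\sum_{v\in V}|f_0(v)|^p\qquad(1<p<\infty).
\]
\end{cor}

For example, take unit rates on a connected graph with $n$ vertices, and i.i.d.\ opinions in $L^p$ with $1<p\le2$. Apply the corollary to $f_t-\mu$ and use \cite[Theorem 1.3]{EPP}. For $t\le n^2$, the expected fraction of nodes that \emph{ever} deviate from $\mu$ by $\eps$ after time $t$ is $O(\eps^{-p}t^{(1-p)/2})$, uniformly in the graph. In contrast, Zuo \cite{Zuo} showed that consensus of all the nodes can take a power of $n$ under this moment assumption.

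\subsection{Other related work}
Burkholder and Chow \cite{BC} proved that alternating products of two conditional expectations converge almost everywhere for $f\in L^2$. The theorems of Stein \cite{Stein} and Rota \cite{Rota} extend this to $p>1$. Periodic products of finitely many conditional expectations were treated by Delyon and Delyon \cite{DD} for $p=2$ and by Cohen \cite{Cohen} for $p>1$, and powers of convex combinations of such products by Cohen, Cuny and Lin \cite{CCL}. These results concern the powers of one operator. In our setting they control the mean $\EE f_n=(\EE\Pi_1)^nf$, whereas Theorem~\ref{thm:main} controls the random trajectory.

For the averaging process, Gantert and Vilkas \cite{GV} proved $L^2$ convergence with i.i.d.\ opinions. Concentration around the heat flow was studied by Sau \cite{Sau} on tori and by Eide \cite{Eide} on $\ZZ^d$. Proposition~\ref{prop:local} below is a pointwise estimate of this kind, and the moment bound in its proof adapts the drift argument of \cite[Lemma 2.2]{EPP}.

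The proof of Theorem~\ref{thm:main} borrows three ideas from analysis. The first is the discovery of Pisier and Xu \cite{PX} that certain spaces of sequences close to the $r$-variation spaces have Rademacher type $2$. The second is the Poincar\'e inequality of Ivanisvili, van Handel and Volberg \cite{IvHV} for spaces of type $2$; see \cite{Esk,Gordin} for biased versions. The third is Rubio de Francia's construction of weights by iterating a maximal operator \cite{RdF}. We prove the forms of these that we use.

\section{Oscillation of random sequences}\label{sec:osc}
We would like to bound the fluctuation of a random sequence by the effects of resampling its inputs one at a time. The supremum norm does not satisfy such a bound, so we use a stronger norm that also counts oscillations. All constants in this section are absolute, and in particular do not depend on the length of the sequence.

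Let $g=(g_0,\dots,g_N)$ take values in a Euclidean space, with $g_{-1}=0$. Define $U_j(g)$ by the right-hand side of \eqref{eq:var} with $r=2$, allowing only $M\le2^j$ increments, and set
\[
\|g\|_*^2:=\sum_{j\ge0}2^{-3j/4}\,U_j(g)^2 .
\]
This is a norm, and it is unchanged when zeros are inserted at the beginning of $g$.

\begin{lem}\label{lem:compare}
For every real sequence $g$,
\[
\|g\|_\infty\le\var_8(g)\le\|g\|_*\le C\var_3(g)^{3/8}\|g\|_\infty^{5/8}\le C\var_3(g).
\]
\end{lem}

\begin{proof}
Arrange the absolute values of any family of increments as $x_1\ge x_2\ge\cdots$. Then $x_{2^j}\le2^{-j/2}U_j(g)$, so
\[
\sum_lx_l^8\le\sum_j2^jx_{2^j}^8\le\sum_j\big(2^{-3j/8}U_j(g)\big)^8\le\|g\|_*^8 .
\]
Next, $U_j(g)\le2^{j/6}\var_3(g)$ by H\"older's inequality, and $U_j(g)\le2^{1+j/2}\|g\|_\infty$. Hence
\[
\|g\|_*^2\le\sum_j\min\big(2^{-5j/12}\var_3(g)^2,\ 4\cdot2^{j/4}\|g\|_\infty^2\big).
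\]
Splitting the sum at $2^j=(\var_3(g)/\|g\|_\infty)^3$ gives the third inequality. The first and last hold because $g_{-1}=0$.
\end{proof}

\begin{lem}\label{lem:type}
If $G_1,\dots,G_K$ are independent, bounded, mean zero random vectors in $\RR^{N+1}$, then
\[
\EE\Big\|\sum_kG_k\Big\|_*^2\le C\sum_k\EE\|G_k\|_*^2 .
\]
\end{lem}

\begin{proof}
By symmetrization we may assume that $G_k=\eps_kg^k$, with deterministic $g^k$ and independent uniform signs $\eps_k$. Let $\mathbf g_n:=(g^k_n)_k\in\RR^K$ and $\beta_i:=2^{-i/2}U_i(\mathbf g)$. Since $U_i(\mathbf g)^2\le\sum_kU_i(g^k)^2$,
\begin{equation}\label{eq:beta}
\sum_i2^{i/4}\beta_i^2\le\sum_k\|g^k\|_*^2 .
\end{equation}

We approximate $\mathbf g$ by step sequences. Put $\mathbf h^i_{-1}=0$. Let $\mathbf h^i_n=\mathbf h^i_{n-1}$ if $|\mathbf g_n-\mathbf h^i_{n-1}|\le\beta_i$, and $\mathbf h^i_n=\mathbf g_n$ otherwise. Then $\|\mathbf g-\mathbf h^i\|_\infty\le\beta_i$. The sequence $\mathbf h^i$ has fewer than $2^i$ jumps, since $2^i$ jumps would give $U_i(\mathbf g)^2>2^i\beta_i^2$. In particular $\mathbf h^0=0$. As $\beta_i\to0$,
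\[
\sum_k\eps_kg^k=\sum_{i\ge0}Z^i,\qquad\text{where}\quad Z^i_n:=\big\langle(\eps_k)_k,\ \mathbf h^{i+1}_n-\mathbf h^i_n\big\rangle .
\]
The sequence $Z^i$ is constant on each of at most $2^{i+2}$ deterministic intervals. By Khintchine's inequality, its values $Y_1,Y_2,\dots$ on these intervals satisfy $\|Y_l\|_{16}\le C\gamma_i$, where $\gamma_i:=\beta_i+\beta_{i+1}$.

In a family of nonzero increments of $Z^i$, each interval contains at most one left endpoint and one right endpoint. Therefore $U_j(Z^i)^2\le4\max_{|I|\le2^{j+1}}\sum_{l\in I}Y_l^2$. For $j\ge i$ this gives $\EE U_j(Z^i)^2\le C2^i\gamma_i^2$. For $j<i$, H\"older's inequality gives
\[
\EE U_j(Z^i)^2\le C2^{7j/8}\,\EE\Big(\sum_lY_l^{16}\Big)^{1/8}\le C2^{7j/8+i/8}\gamma_i^2 .
\]
In both cases,
\[
2^{-3j/8}\|U_j(Z^i)\|_2\le C\,2^{-|i-j|/16}\,2^{i/8}\gamma_i .
\]
Sum over $i$, take the $\ell^2$ norm in $j$, and apply Young's convolution inequality and \eqref{eq:beta}.
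\end{proof}

Now let $\xi=(\xi_k)_{k\in I}$ be a finite family of independent random variables with finitely many values. Let $\xi'$ be an independent copy, and let $\xi^k$ be obtained from $\xi$ by replacing $\xi_k$ with $\xi'_k$. For $u\in[0,1]$, let $\cN_uW(\xi)$ be the expected value of a function $W$ after each coordinate of $\xi$ is independently kept with probability $u$ and resampled otherwise. Thus $\cN_0=\EE$ and $\cN_1$ is the identity. With $\alpha(du):=du/(\pi\sqrt{u(1-u)})$ denoting the arcsine law on $[0,1]$, define the averaging operator
\begin{equation}\label{eq:A}
\cA:=\frac12\,\cN_0+\frac12\int_0^1\cN_u\,\alpha(du).
\end{equation}
The following is a weighted version of the inequality of \cite{IvHV}. It will be essential that the weight on the right involves both configurations.

\begin{lem}\label{lem:poincare}
Let $F=F(\xi)\in\RR^{N+1}$, $W=W(\xi)>0$ and $0<\theta<1$. Then
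\[
\EE\frac{\|F-\EE F\|_*^2}{(2\cA W)^{\theta}}\le C\sum_{k\in I}\EE\frac{\|F(\xi)-F(\xi^k)\|_*^2}{\big(\frac12W(\xi)+\frac12W(\xi^k)\big)^{\theta}} .
\]
\end{lem}

\begin{proof}
Fix $u\in(0,1)$. Take independent copies $\zeta,\zeta'$ of $\xi$ and independent Bernoulli$(u)$ variables $\eta_k$. Realize $\xi$ by setting $\xi_k=\zeta_k$ if $\eta_k=1$ and $\xi_k=\zeta'_k$ otherwise. Then $\EE[W(\zeta)\mid\xi]=\cN_uW(\xi)$. Let $\zeta^k$ be $\zeta$ with its $k$th coordinate replaced by $\zeta_k'$. Let $\chi_k$ equal $1$, $\frac12$ or $0$ according as $W(\zeta)$ is larger than, equal to or smaller than $W(\zeta^k)$, and put
\[
\Sigma_u:=\sum_k(\eta_k-u)\,\chi_k\,\big(F(\zeta)-F(\zeta^k)\big).
\]
We claim that
\begin{equation}\label{eq:derivative}
\EE[\Sigma_u\mid\xi]=u(1-u)\frac{d}{du}\cN_uF(\xi).
\end{equation}
Fix $k$ and condition on $\xi$ and on $(\zeta_l)_{l\ne k}$. Let $\phi(y)$ be the value of $F$ with $y$ in coordinate $k$ and $\zeta_l$ in the others. Let $s$ be the one of $\zeta_k,\zeta_k'$ that was not selected as $\xi_k$. Conditionally, $s$ has the law of $\xi_k$ and is independent of $\eta_k$. Let $\chi$ be the value of $\chi_k$ when $(\zeta_k,\zeta'_k)=(\xi_k,s)$. The $k$th term of $\Sigma_u$ equals
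\[
(1-u)\chi\,(\phi(\xi_k)-\phi(s))\quad\text{if }\eta_k=1,\qquad u(1-\chi)(\phi(\xi_k)-\phi(s))\quad\text{if }\eta_k=0 .
\]
Its conditional mean is therefore $u(1-u)(\phi(\xi_k)-\EE\phi(s))$. Averaging over $(\zeta_l)_{l\ne k}$ and summing over $k$ gives \eqref{eq:derivative}, by the product rule.

Write $\widetilde\Sigma_u:=\Sigma_u/\sqrt{u(1-u)}$. Integrating \eqref{eq:derivative} gives $F-\EE F=\pi\int\EE[\widetilde\Sigma_u\mid\xi]\,\alpha(du)$. By the Cauchy--Schwarz and Jensen inequalities,
\[
\|F-\EE F\|_*^2\le\pi^2\int\EE\big[\|\widetilde\Sigma_u\|_*^2W(\zeta)^{-\theta}\,\big|\,\xi\big]\alpha(du)\cdot\Big(\int\cN_uW\,\alpha(du)\Big)^\theta .
\]
The last factor is at most $(2\cA W)^\theta$. Given $(\zeta,\zeta')$, the terms of $\widetilde\Sigma_u$ are independent with mean zero, so Lemma~\ref{lem:type} yields
\[
\EE\big[\|\widetilde\Sigma_u\|_*^2W(\zeta)^{-\theta}\big]\le C\sum_k\EE\big[\chi_k^2\,\|F(\zeta)-F(\zeta^k)\|_*^2\,W(\zeta)^{-\theta}\big].
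\]
Finally, $\chi_k\ne0$ implies $W(\zeta)\ge\frac12W(\zeta)+\frac12W(\zeta^k)$.
\end{proof}

\section{Proofs: random products of conditional expectations}\label{sec:main}
Resampling one operator $\Pi_k$ changes the sequence $(f_n)$ by another sequence of the same kind, started at time $k$. The total size of these perturbations is controlled by the energy that the process dissipates. Lemma~\ref{lem:poincare} thus bounds the best constant in our inequality in terms of itself, but with a factor that is too large to absorb.

To make the factor small, we color the time steps at random with $L$ colors. Starting from the powers of the mean operator, we restore the randomness one color at a time. Each color accounts for a fraction $1/L$ of the dissipation, so each of the $L$ stages can be closed when $L$ is large. We reach all $p>1$ by running this argument in a weighted $L^2$ space, with a weight that evolves under the same operators.

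Fix $p\in(1,2)$ and put $\theta:=2-p\in(0,1)$. In this section, constants depend only on $p$. Until the last step, the operators are drawn from a finite family $(\Pi^s)_{s\in S}$ according to a law $\nu$, and $P:=\sum_s\nu(s)\Pi^s$. A \emph{weight} is a positive measurable function bounded away from $0$ and $\infty$. For a bounded function $a$ and a weight $w$ on $X$, define the energy
\[
\Phi(a,w):=\int a^2w^{-\theta}\,d\rho .
\]
Since $\theta<1$, the function $(a,w)\mapsto a^2w^{-\theta}$ is convex; this is visible in \eqref{eq:bregman} below. Hence the energy dissipated by a conditional expectation $\Pi$,
\[
\delta_\Pi(a,w):=\Phi(a,w)-\Phi(\Pi a,\Pi w),
\]
is nonnegative.

\begin{lem}\label{lem:dissipation}
For any two conditional expectations $\Pi$ and $\Pi'$,
\[
\Phi\big(\Pi a-\Pi'a,\ \tfrac12\Pi w+\tfrac12\Pi'w\big)\le C\big(\delta_\Pi(a,w)+\delta_{\Pi'}(a,w)\big).
\]
\end{lem}

\begin{proof}
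Write $(a_1,w_1):=(\Pi a,\Pi w)$, $(a_2,w_2):=(\Pi'a,\Pi'w)$ and $t_i:=w/w_i$. Let $D_i$ be the difference at $(a,w)$ between the function $a^2w^{-\theta}$ and its tangent plane at $(a_i,w_i)$. Direct expansion gives
\begin{equation}\label{eq:bregman}
D_i=w^{-\theta}(a-a_it_i^\theta)^2+a_i^2w_i^{-\theta}h(t_i),\qquad h(t):=1+\theta(t-1)-t^\theta\ge0 .
\end{equation}
The slope of the first tangent plane is measurable with respect to the $\sigma$-algebra of $\Pi$, so its linear term integrates to zero. Thus $\int D_1\,d\rho=\delta_\Pi(a,w)$, and likewise $\int D_2\,d\rho=\delta_{\Pi'}(a,w)$.

We compare $a_1$ and $a_2$ with a common value. Put $\bar w:=\max(w_1,w_2)$, $\kappa:=\min(1,\bar w/w)^\theta$ and $y_i:=\min(w,\bar w)/w_i$. Then $\kappa t_i^\theta=y_i^\theta$, so
\[
a_i-\kappa a=\kappa(a_it_i^\theta-a)+a_i(1-y_i^\theta).
\]
We have $\kappa^2\bar w^{-\theta}\le w^{-\theta}$ and $\bar w\ge w_i\max(1,y_i)$. Moreover, $y_i$ lies between $1$ and $t_i$. Since $h$ is convex with its minimum at $1$, this gives $h(y_i)\le h(t_i)$. By Claim~\ref{claim:calc} below,
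\[
(a_i-\kappa a)^2\bar w^{-\theta}\le2w^{-\theta}(a-a_it_i^\theta)^2+Ca_i^2w_i^{-\theta}h(y_i)\le CD_i .
\]
Hence $(a_1-a_2)^2\bar w^{-\theta}\le C(D_1+D_2)$. Use $\frac12(w_1+w_2)\ge\frac12\bar w$ and integrate.
\end{proof}

\begin{claim}\label{claim:calc}
For all $y>0$ we have $(1-y^\theta)^2\max(1,y)^{-\theta}\le Ch(y)$.
\end{claim}

\begin{proof}
The function $h$ is positive except at $y=1$, where both sides vanish to exactly second order. The ratio of the left side to $h(y)$ tends to $1/(1-\theta)$ as $y\to0$, and to $0$ as $y\to\infty$.
\end{proof}

Next we treat the mean operator. We use L\'epingle's inequality \cite{Lep}: a martingale $(R_n)$, forward or reversed, satisfies $\|\var_3(R)\|_p\le C\sup_n\|R_n\|_p$ for $1<p<\infty$.

\begin{lem}\label{lem:base}
Let $M:=\max_{0\le n\le N}P^nw$. Then
\[
\int\big\|(P^na)_{n\le N}\big\|_*^2\,M^{-\theta}\,d\rho\le C\,\Phi(a,w).
\]
\end{lem}

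\begin{proof}
We first recall why the known variation inequality (see, e.g., \cite{LMX})
\begin{equation}\label{eq:rota}
\big\|\var_3\big((P^ng)_{n\le N}\big)\big\|_p\le C\|g\|_p
\end{equation}
holds with a uniform constant. The argument is Rota's dilation \cite{Rota}. Build a Markov chain with $Z_0\sim\rho$ as follows. Given $Z_{2n}=x$, choose $s\sim\nu$, and let $Z_{2n+1}$ record $s$ and the conditional law of $\rho$ at $x$ given the $\sigma$-algebra of $\Pi^s$. Then sample $Z_{2n+2}$ from this law. The even steps form a chain with transition operator $P$, and $(Z_0,\dots,Z_{2n})$ has the same law as its reversal. Hence
\[
R_n:=\EE[g(Z_0)\mid Z_n,Z_{n+1},\ldots]=\EE[g(Z_0)\mid Z_n]=\EE[g(Z_{2n})\mid Z_n]
\]
is a reversed martingale with $\EE[R_n\mid Z_0]=P^ng(Z_0)$. Now \eqref{eq:rota} follows from the inequalities of L\'epingle and Jensen.

Split $a=\sum_{\ell\in\ZZ}a_\ell$, where $a_\ell:=a\,\mathbf 1\{2^{\ell-1}w<|a|\le2^\ell w\}$. Then $|P^na_\ell|\le2^\ell M$ for $n\le N$. Define functions $y_\ell$ and $Y$ on $X$ by
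\[
\var_3\big((P^na_\ell)_{n\le N}\big)=2^\ell My_\ell,\qquad Y^2=\sum_\ell4^\ell y_\ell^p .
\]
Thus $y_\ell\le(2^{-\ell}Y)^{2/p}$. By Lemma~\ref{lem:compare},
\[
\big\|(P^na)_{n\le N}\big\|_*\le CM\sum_\ell2^\ell\min\big((2^{-\ell}Y)^{2/p},\,(2^{-\ell}Y)^{3/(4p)}\big)\le CMY,
\]
because $2/p>1>3/(4p)$. Finally, by \eqref{eq:rota},
\[
\int M^pY^2\,d\rho=\sum_\ell2^{\ell\theta}\big\|\var_3\big((P^na_\ell)_{n\le N}\big)\big\|_p^p\le C\sum_\ell2^{\ell\theta}\int|a_\ell|^p\,d\rho\le C\,\Phi(a,w).\qedhere
\]
\end{proof}

We now introduce the colors. Fix an integer $L$, to be chosen in terms of $p$. For $1\le k\le N$, let $\xi_k\sim\nu$ and let $c_k$ be uniform on $\{1,\dots,L\}$, all independent. For $0\le j\le L$ define
\[
A_k^j:=\begin{cases}\Pi^{\xi_k}&\text{if }c_k\le j,\\ P&\text{if }c_k>j,\end{cases}
\qquad\qquad T^j_n:=A^j_n\cdots A^j_1 ,
\]
with $T_0^j$ the identity. Thus $T^0_n=P^n$, and $T^L_n$ is the product in Theorem~\ref{thm:main}.

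The following operators act on functions of $(x,c,\xi)$, with $x$ and the colors held fixed. Let $\EE_i$ average over the variables $\{\xi_l:c_l=i\}$. Let $\cA_{i,k}$ be the operator \eqref{eq:A} acting on the variables $\{\xi_l:c_l=i,\ l>k\}$. All these operators commute. For $W\ge0$ put
\[
\cB W:=\max_{1\le i\le L}\ \max_{0\le k\le N}\cA_{i,k}W .
\]
The operator $\cA_{i,k}$ is an average of conditional expectations given
\[
\{\xi_l:\ l\le k\ \text{ or }\ c_l\ne i\ \text{ or }\ l\in J\},
\]
over a random set $J$ whose law does not depend on $k$. For fixed $i$ and $J$, these $\sigma$-algebras increase with $k$. By the inequalities of Doob and Minkowski, in $L^p(\PP\times\rho)$ we have
\begin{equation}\label{eq:Lambda}
\|\cB W\|_p\le\frac\Lambda2\,\|W\|_p,\qquad\text{where}\quad\Lambda:=\frac{2p}{p-1}\,L^{1/p}.
\end{equation}
Say that a weight $W=W(x,c,\xi)$ is a \emph{$j$-envelope} of $w$ if
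\[
W\ge T^j_nw\quad\text{for }0\le n\le N,\qquad\text{and}\qquad\cB W\le\Lambda W .
\]

\begin{prop}\label{prop:weighted}
There are $L$ and $K$, depending only on $p$, such that for every $N$, every bounded $a$, every weight $w$ and every $L$-envelope $W$ of $w$,
\[
\EE\int\big\|(T^L_na)_{n\le N}\big\|_*^2\,W^{-\theta}\,d\rho\le K\,\Phi(a,w).
\]
\end{prop}

\begin{proof}
Fix $N_0$. Let $K_j$ be the best constant in the corresponding inequality for $T^j$ and $j$-envelopes, over all $N\le N_0$. It is finite, since $\|g\|_*^2\le C(N_0)\sum_ng_n^2$ and
\[
\int(T^j_na)^2W^{-\theta}d\rho\le\Phi(T^j_na,T^j_nw)\le\Phi(a,w).
\]
By Lemma~\ref{lem:base}, $K_0\le C$. We will show that for $1\le j\le L$,
\begin{equation}\label{eq:recursion}
K_j\le C\Lambda^\theta K_{j-1}+\frac{C\Lambda^\theta}{L}\,K_j ,
\end{equation}
with $C$ independent of $L$. Since $\Lambda^\theta$ is of order $L^{\theta/p}$ and $\theta<p$, we can choose $L$ so that $C\Lambda^\theta/L\le1/2$. Then $K_L\le(2C\Lambda^\theta)^LK_0$, which does not depend on $N_0$.

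To prove \eqref{eq:recursion}, let $W$ be a $j$-envelope of $w$. Write $a_n:=T^j_na$, $w_n:=T^j_nw$ and $F:=(a_n)_{n\le N}$. We bound $\EE_jF$ and $F-\EE_jF$ separately, using
\begin{equation}\label{eq:envelope}
\EE_jW\le2\cA_{j,0}W\le2\Lambda W .
\end{equation}

\noindent{\bf Step 1: the mean.}
By independence, $\EE_jT^j_n=T^{j-1}_n$. Since $\EE_j$ commutes with each $\cA_{i,k}$, the weight $\EE_jW$ is a $(j-1)$-envelope of $w$. Thus, by \eqref{eq:envelope},
\begin{equation}\label{eq:step1}
\EE\int\|\EE_jF\|_*^2\,W^{-\theta}d\rho\le(2\Lambda)^\theta K_{j-1}\Phi(a,w).
\end{equation}

\noindent{\bf Step 2: the fluctuation.}
Apply Lemma~\ref{lem:poincare} to the variables $\{\xi_k:c_k=j\}$, with $x$, the colors and the other variables fixed. Together with \eqref{eq:envelope}, it gives
\begin{equation}\label{eq:step2}
\EE\int\|F-\EE_jF\|_*^2\,W^{-\theta}d\rho\le C\Lambda^\theta\sum_{k=1}^N\EE\Big[\mathbf 1_{\{c_k=j\}}\int\|F(\xi)-F(\xi^k)\|_*^2\,W_k^{-\theta}d\rho\Big],
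\end{equation}
where $W_k:=\frac12W(\xi)+\frac12W(\xi^k)$. Put
\[
b_k:=(\Pi^{\xi_k}-\Pi^{\xi'_k})a_{k-1},\qquad v_k:=\tfrac12(\Pi^{\xi_k}+\Pi^{\xi'_k})w_{k-1}.
\]
On the event $c_k=j$, the sequence $F(\xi)-F(\xi^k)$ consists of $k$ zeros followed by
\[
b_k,\quad A^j_{k+1}b_k,\quad\dots,\quad A^j_N\cdots A^j_{k+1}b_k .
\]
Condition on $(c_l,\xi_l)_{l\le k}$ and on $\xi'_k$. Then $W_k$ is a $j$-envelope of $v_k$ for the remaining $N-k$ steps. Indeed, averaging the bounds for the two configurations gives $W_k\ge A^j_n\cdots A^j_{k+1}v_k$ for $k\le n\le N$. Also $\cA_{i,l}W_k\le\Lambda W_k$ for $l\ge k$, since these operators act only on later variables.

By the definition of $K_j$, the $k$th term in the sum in \eqref{eq:step2} is therefore at most
\begin{equation}\label{eq:term}
K_j\,\EE\big[\mathbf 1_{\{c_k=j\}}\Phi(b_k,v_k)\big]=\frac{K_j}L\,\EE\,\Phi(b_k,v_k).
\end{equation}
Here we used that $(b_k,v_k)$ is independent of $c_k$.

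\noindent{\bf Step 3: the total dissipation.}
By convexity, applying $P$ dissipates at least the $\nu$-average of what the operators $\Pi^s$ dissipate. So Lemma~\ref{lem:dissipation} gives
\[
\EE\,\Phi(b_k,v_k)\le C\,\EE\sum_s\nu(s)\,\delta_{\Pi^s}(a_{k-1},w_{k-1})\le C\,\EE\big[\Phi(a_{k-1},w_{k-1})-\Phi(a_k,w_k)\big].
\]
The sum over $k$ telescopes and is at most $C\Phi(a,w)$. Combining this with \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:term} proves \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $1<p<2$, that $f$ is bounded, and that $\Pi_1$ takes finitely many values. Fix $N$ and $\eps>0$, and put
\[
w:=|f|+\eps,\qquad w^*:=\max_{n\le N}T^L_nw,\qquad W:=\sum_{l\ge0}\Lambda^{-l}\cB^lw^* .
\]
The operator $\cB$ is sublinear and does not increase the supremum norm, so $W$ is an $L$-envelope of $w$. By \eqref{eq:Lambda}, $\|W\|_p\le2\|w^*\|_p$. If $|a|\le w$, then $\Phi(a,w)\le\|w\|_p^p$. Hence H\"older's inequality and Proposition~\ref{prop:weighted} give
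\begin{equation}\label{eq:holder}
\Big\|\,\big\|(T^L_na)_{n\le N}\big\|_*\Big\|_p\le\big(K\Phi(a,w)\big)^{1/2}\|W\|_p^{\theta/2}\le C\|w\|_p^{p/2}\|w^*\|_p^{1-p/2}.
\end{equation}
For $a=w$, the left side is at least $\|w^*\|_p$, which is finite. Therefore $\|w^*\|_p\le C\|w\|_p$. Now take $a=f$ in \eqref{eq:holder}, use Lemma~\ref{lem:compare}, and let $\eps\to0$. This proves \eqref{eq:mainvar} with the sequence stopped at time $N$.

The conditional expectations on $X$ form a separable metrizable space in the strong operator topology. A general i.i.d.\ sequence is thus an almost sure limit of i.i.d.\ sequences with finitely many values. Along such an approximation, $f_1,\dots,f_N$ converge in $L^2(\PP\times\rho)$, so the inequality up to time $N$ persists. It extends to all $f\in L^p$ by truncation. Letting $N\to\infty$ gives \eqref{eq:mainvar}, and hence \eqref{eq:max} and almost everywhere convergence.

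For $p\ge2$, convergence follows from the case $p=3/2$. So does \eqref{eq:max}, because $|f_n|^{2p/3}\le\Pi_n\cdots\Pi_1|f|^{2p/3}$.
\end{proof}

\section{Proofs: stationary initial opinions in $L^p$}
On an infinite graph there is no first ring, and averaging along a single edge is not an operator on the space of rooted networks. Averaging along an invariant matching is one. We approximate the process by letting many sparse matchings ring independently, and use the uniformity of the constant in Theorem~\ref{thm:main} to pass to the limit.

Adding i.i.d.\ marks to the edges preserves unimodularity \cite[Section 6]{ALy}. In particular, the network with its clocks is unimodular. Since $m_t$ is doubly stochastic, mass transport gives
\begin{equation}\label{eq:contraction}
\EE\sum_um_t(o,u)|f_0(u)|^p=\EE|f_0(o)|^p\qquad(p\ge1).
\end{equation}
Thus \eqref{eq:duality} converges absolutely and $\|f_t(o)\|_p\le\|f_0(o)\|_p$. Almost surely the convergence holds at all times, since $m_t(v,\cdot)$ is constant between the rings at $v$.

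\begin{prop}\label{prop:transfer}
In the setting of Theorem~\ref{thm:unimodular}, if $1<p<2$, then
\[
\Big\|\sup_{t_0<\dots<t_l}\var_8\big(f_{t_0}(o),\dots,f_{t_l}(o)\big)\Big\|_p\le C_p\|f_0(o)\|_p .
\]
\end{prop}

\begin{proof}
By right continuity and monotone convergence, it suffices to consider one finite set of times. By \eqref{eq:contraction} and truncation, we may assume that $|f_0|$ is bounded by a constant $B$.

Give the edges i.i.d.\ uniform labels in $\{1,\dots,D\}$. Let $\mathcal M_s$ be the set of edges with label $s$ that share no endpoint with another edge of that label. This is a matching. Let $X$ be the space of rooted labeled networks, and let $\rho$ be the law of ours. Let $\sigma_s\colon X\to X$ move the root to its partner in $\mathcal M_s$, if it has one. This map is an involution, and it preserves $\rho$ by mass transport. Hence $\Pi^sg:=(g+g\circ\sigma_s)/2$ is the conditional expectation given the $\sigma_s$-invariant sets.

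Give each label an independent unit-rate Poisson clock. When $s$ rings, average along all the edges of $\mathcal M_s$, and call the resulting opinions $f_t^D$. The successive labels $s_1,s_2,\ldots$ are i.i.d. After $n$ rings, the opinion at the root is $\Pi^{s_n}\cdots\Pi^{s_1}g$, where $g$ is the initial opinion at the root. By Theorem~\ref{thm:main}, the desired inequality holds for $f^D_t(o)$, with a constant independent of $D$.

Fix a radius $R$. With probability tending to $1$ as $D\to\infty$, the edges that meet the ball of radius $R+1$ around $o$ have distinct labels. On this event, the edges that meet the ball of radius $R$ ring according to independent unit-rate Poisson clocks, which we couple with their clocks in the original process. Then $|f_t^D(o)-f_t(o)|$ is at most $2B$ times the conditional probability that the backward particle from $(o,t)$ leaves the ball of radius $R$. By stochastic completeness, this tends to $0$ in probability as $R\to\infty$. So $f^D_t(o)$ converges in distribution to $f_t(o)$, jointly at our finite set of times, and the inequality passes to the limit.
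\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unimodular}]
Proposition~\ref{prop:transfer} shows that $f_t(o)$ converges almost surely. It also gives
\begin{equation}\label{eq:maxroot}
\Big\|\sup_{t\ge0}|f_t(o)|\Big\|_p\le C_p\|f_0(o)\|_p ,
\end{equation}
where for $p\ge2$ we apply it with exponent $3/2$ to $|f_0|^{2p/3}$, as before. Hence the convergence holds in $L^p$. By mass transport, almost surely the opinions converge at all vertices. Each edge rings at arbitrarily large times, and its endpoints agree at these times, so all the limits have a common value $f_\infty$.

Let $\cI'$ be the invariant $\sigma$-algebra of the network together with its clocks. Then $f_\infty$ is $\cI'$-measurable. For bounded $\cI'$-measurable $Z$, mass transport gives $\EE[Zf_t(o)]=\EE[Zf_0(o)]$. Therefore $f_\infty=\EE[f_0(o)\mid\cI']$.

To remove the clocks, consider the Markov kernel $\mathsf R$ that moves along each edge $uv$ with probability $1/(\deg u+\deg v)$ and otherwise stays put. It is symmetric, so moving the root by $\mathsf R$ defines a self-adjoint Markov operator, both with and without the clocks. A fixed function in $L^2$ has zero Dirichlet energy, so the fixed functions are exactly the invariant ones. By the mean ergodic theorem, the averages $\frac1n\sum_{k<n}\mathsf R^kf_0(o)$ converge in $L^1$ both to $\EE[f_0(o)\mid\cI']$ and to $\EE[f_0(o)\mid\cI]$. Thus $f_\infty=\mu$.

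Finally, $(G,o,f_t-\mu)$ is a unimodular network, and given $G$ it is independent of the clocks after time $t$. Applying \eqref{eq:maxroot} to it proves \eqref{eq:tail}.
\end{proof}

\section{Proofs: integrable initial opinions on $\ZZ^d$}
At $p=1$ there is no general maximal theorem, and we use the geometry of the lattice. We show that the weights $m_t(0,v)$ are uniformly close to the heat kernel, except on an event of very small probability. This reduces Theorem~\ref{thm:lattice} to the classical ergodic theorem for balls. Constants in this section may depend on $d$.

Let $P_t$ be the semigroup of the walk that crosses each edge at rate $1/2$, and let $p_t(v):=\EE\,m_t(0,v)$ be its kernel. Write $\nabla_eg$ for the difference of $g$ along the edge $e$, and $\gamma_t(v):=(2\pi t)^{-d/2}e^{-|v|^2/(2t)}$. We use the standard estimates (see \cite[Chapter 2]{LL})
\begin{equation}\label{eq:lclt}
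\|\nabla p_t\|_\infty+\|p_t-\gamma_t\|_\infty\le Ct^{-(d+1)/2}\qquad(t\ge1),
\end{equation}
and the Nash inequality $\sum_e|\nabla_eg|^2\ge c\|g\|_2^{2+4/d}$ for $\|g\|_1=1$ (see \cite[Section 14]{Woess}).

\begin{lem}\label{lem:martingale}
Let $a_s$ be the edge-averaging process started from a finitely supported function $a$, and let $b$ be summable. For $q\ge2$, times $t'\le t$ and any stopping time $\sigma\le t'$,
\begin{equation}\label{eq:forward}
\big\|\langle a_\sigma,P_{t-\sigma}b\rangle-\langle a,P_tb\rangle\big\|_q\le C_q\|a\|_2\,\|\nabla P_{t-t'}b\|_\infty .
\end{equation}
If $b$ is finitely supported, then also
\begin{equation}\label{eq:backward}
\big\|\langle a_t,b\rangle-\langle P_ta,b\rangle\big\|_q\le C_q\|b\|_2\,\|\nabla a\|_\infty .
\end{equation}
\end{lem}

\begin{proof}
The process $\langle a_s,P_{t-s}b\rangle$ is a bounded martingale with paths of finite variation. When $e$ rings at time $s$, it jumps by $-\frac12\nabla_ea_{s-}\nabla_eP_{t-s}b$, and $\|a_s\|_2^2$ decreases by $\frac12|\nabla_ea_{s-}|^2$. By translation invariance, $\|\nabla P_rb\|_\infty$ is nonincreasing in $r$. Hence the quadratic variation up to time $t'$ is at most $\|a\|_2^2\|\nabla P_{t-t'}b\|_\infty^2$, and \eqref{eq:forward} follows from the Burkholder--Davis--Gundy inequality. Reversing the clocks on $[0,t]$ exchanges the roles of $a$ and $b$, so \eqref{eq:backward} follows from the case $\sigma=t'=t$.
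\end{proof}

\begin{prop}\label{prop:local}
For every $k\ge1$ there is $C_k$ such that for all $t\ge3$ and $v\in\ZZ^d$,
\[
\PP\big(|m_t(0,v)-p_t(v)|>t^{-d/2-1/4}\big)\le C_kt^{-k}.
\]
\end{prop}

\begin{proof}
Let $a_s$ be the process started from the indicator of $0$. By time reversal, $m_t(0,v)$ has the law of $a_t(v)$. Put $Q_s:=\|a_s\|_2^2$ and $\cE_s:=\sum_e|\nabla_ea_s|^2$, so that $Q_s$ is nonincreasing with drift $-\cE_s/2$. For an integer $q\ge1$, the Nash and Jensen inequalities give
\[
\frac d{ds}\EE Q_s^q\le-\frac12\EE[Q_s^{q-1}\cE_s]\le-c\,(\EE Q_s^q)^{1+2/(dq)},
\]
and hence
\begin{equation}\label{eq:Qmoments}
\EE Q_s^q\le C_qs^{-dq/2}.
\end{equation}

Write $t=3h$. We look for a time at which the profile is smooth. For $s\ge h/2$, the conditional expectation of $\int_s^\infty\cE_r\,dr$ given the past is at most $2Q_{h/2}$. Expanding the $q$th power as an integral over ordered times and conditioning repeatedly, we get
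\[
\EE\Big(\int_{h/2}^\infty\cE_r\,dr\Big)^q\le q!\,\EE(2Q_{h/2})^q\le C_qh^{-dq/2}.
\]
Let $\sigma$ be the first time $s\ge h/2$ with $\cE_s\le h^{-d/2-3/4}$, or $h$ if there is no such time before $h$. By Markov's inequality, $\PP(\sigma=h)\le C_qh^{-q/4}$. On the event $\sigma<h$ we have $\|\nabla a_\sigma\|_\infty\le h^{-d/4-3/8}$.

We can write $a_{3h}(v)=\langle a_{2h},b\rangle$, where $b$ is determined by the clocks in $(2h,3h]$. It has the law of the process at time $h$ started from the indicator of $v$. Then
\begin{align*}
a_{3h}(v)-p_{3h}(v)={}&\big(\langle a_{2h},b\rangle-\langle P_{2h-\sigma}a_\sigma,b\rangle\big)\\
&+\big(\langle a_\sigma,P_{2h-\sigma}b\rangle-\langle p_{2h},b\rangle\big)+\big(\langle p_{2h},b\rangle-p_{3h}(v)\big).
\end{align*}
Let $q\ge2$. For the first term, condition on $b$ and on the clocks up to time $\sigma$, and apply \eqref{eq:backward}. By \eqref{eq:Qmoments}, its restriction to $\{\sigma<h\}$ has $L^q$ norm at most $C_qh^{-d/4}h^{-d/4-3/8}$. For the second term, condition on $b$ and apply \eqref{eq:forward}. Since $\|b\|_1=1$, its $L^q$ norm is at most $C_q\|\nabla p_h\|_\infty$. For the third term, apply \eqref{eq:forward} to the process started at $v$, with test function $p_{2h}$. Its $L^q$ norm is at most $C_q\|\nabla p_{2h}\|_\infty$. By \eqref{eq:lclt}, we conclude that
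\[
\big\|(a_t(v)-p_t(v))\mathbf 1_{\{\sigma<h\}}\big\|_q\le C_qt^{-d/2-3/8}.
\]
Markov's inequality with $q\ge8k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
It suffices to treat the vertex $0$. Put $\mu:=\EE[f_0(0)\mid\cI]$. By the multiparameter ergodic theorem \cite[Chapter 6]{Krengel}, the averages of $f_0$ over Euclidean balls centered at $0$ converge almost surely to $\mu$, and those of $|f_0|$ are almost surely bounded. Since $\gamma_t$ is radial and decreasing, $\sum_v\gamma_t(v)f_0(v)$ is a mixture of ball averages. Its total weight tends to $1$, and the weight of each fixed ball tends to $0$. Thus this sum tends to $\mu$ almost surely.

Let $\mathcal T$ be the grid that divides each interval $[n,n+1]$, $n\ge3$, into $n^3$ equal cells, and let $R_t:=t^{1/2+1/(8d)}$. By Proposition~\ref{prop:local}, \eqref{eq:lclt} and the Borel--Cantelli lemma, almost surely for all large $t\in\mathcal T$,
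\[
\sum_{|v|\le R_t}|m_t(0,v)-\gamma_t(v)|\,|f_0(v)|\le Ct^{-d/2-1/4}\sum_{|v|\le R_t}|f_0(v)|=O(t^{-1/8}).
\]
For the remaining vertices,
\[
\EE\sum_{|v|>R_t}\big(m_t(0,v)+\gamma_t(v)\big)|f_0(v)|=\EE|f_0(0)|\sum_{|v|>R_t}\big(p_t(v)+\gamma_t(v)\big).
\]
This decays faster than any power of $t$, so it is summable over $\mathcal T$. Therefore $f_t(0)\to\mu$ almost surely along $\mathcal T$.

The probability that some cell in $[n,n+1]$ contains two rings of edges at $0$ is $O(n^{-3})$. So almost surely, for all large $t$, the opinion $f_t(0)$ equals its value at one of the two endpoints of the cell containing $t$.
\end{proof}

\section{Sharpness}\label{sec:sharp}
The moment assumption in Theorem~\ref{thm:main} cannot be lowered to $p=1$. If $\Pi_1$ takes only two values, then after repetitions are deleted, $(f_n)$ is an alternating product. Such products can diverge on a set of positive measure for $f\in L^1$, by Ornstein's counterexample \cite{Ornstein}; see also \cite{Burkholder}.

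The random order is also needed. Akcoglu and King \cite{AK} gave an example of pointwise divergence of iterated conditional expectations. Lan, Hu and Sun \cite{LHS} showed that a deterministic sequence drawn from three operators can fail to converge even in probability, for $f\in L^2$.

Finally, for each fixed $n$ the products $\Pi_n\cdots\Pi_1$ and $\Pi_1\cdots\Pi_n$ have the same law. Nevertheless, only the first satisfies a uniform maximal inequality.

\begin{prop}
For every $p<\infty$, the inequality \eqref{eq:max} fails for $\Pi_1\cdots\Pi_nf$, whatever the constant.
\end{prop}

\begin{proof}
Take a star with $\ell$ leaves and the uniform measure on its vertices. Let $\Pi_n$ average along a uniformly chosen edge, and let $f$ be the indicator of the center. For a leaf $v$, let $n$ be the first time its edge is chosen. Then $\Pi_nf(v)=1/2$, and the operators $\Pi_1,\dots,\Pi_{n-1}$ do not change the value at $v$. Thus $\sum_v\sup_n|\Pi_1\cdots\Pi_nf(v)|^p\ge2^{-p}\ell$ almost surely, while $\sum_v|f(v)|^p=1$.
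\end{proof}

\section{Open problems and future directions}
\begin{enumerate}
\item On which Cayley graphs do all stationary integrable initial opinions converge almost surely? Theorem~\ref{thm:unimodular} covers every $p>1$, but we reach $p=1$ only on $\ZZ^d$. Do i.i.d.\ integrable opinions converge on every Cayley graph?

\item Does the convergence in Theorem~\ref{thm:main} hold for $f\in L\log L$? Our constant $C_p$ grows too fast as $p\downarrow1$ to give this. We also do not know whether the exponent $8$ in \eqref{eq:mainvar} can be replaced by every $r>2$, as it can for martingales.

\item How much dependence can be allowed in the order of the operators? A natural first case is a sequence $(\Pi_n)$ driven by a reversible Markov chain. For the averaging process, this would allow meeting rates that change over time.
\end{enumerate}

\end{document}
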